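\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\hfr}{\mathfrak{h}}
\newcommand{\slN}{\mathfrak{sl}_N}
\newcommand{\E}{\mathsf{E}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\Tfr}{\mathfrak{T}}
\newcommand{\modes}[1]{\langle #1\rangle}
\newcommand{\fmodes}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title[The $q$-derivative and limits of deformed $W$-algebras]
{The $q$-derivative and limits of deformed $W$-algebras in type $A$}
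\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Choi and Suh that the classical $W$-algebra of $\slN$ is the limit of the $q$-deformed $W$-algebra. We expand the deformed Miura operator in powers of the $q$-derivative and show that the generators of Choi and Suh are, up to normalization, the tail sums of the coefficients. This identity holds before taking the limit, and it replaces their inductions on the rank.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of the main theorem of \cite{CS26}, which recovers the generators and the Poisson bracket of the classical $W$-algebra of $\slN$ from those of its $q$-deformation.

\subsection{History}
The classical $W$-algebra of $\slN$ is a Poisson algebra of functionals on differential operators of order $N$. Factoring such an operator into first order operators embeds this algebra in a Heisenberg Poisson algebra; this is the Miura transformation \cite{KW81,DS85}. Frenkel and Reshetikhin \cite{FR96} constructed the analogue for $q$-difference operators, which was later obtained by Hamiltonian reduction in \cite{FRS98,SS98}.

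The limit $q\to1$ was considered from the start. For the two-parameter deformation, Feigin and Frenkel \cite[Section 4]{FF96} and Awata, Kubo, Odake and Shiraishi \cite{AKOS96a,AKOS96b} observed that the leading term of the deformed Miura operator is the ordinary Miura operator. The ordinary currents are therefore limits of combinations of the deformed currents and their derivatives; see also \cite[Section 6]{N18}. Following \cite[Section 10.2]{FR96}, Choi and Suh \cite{CS26} found explicit linear combinations of the deformed Poisson generators that converge to the classical generators. Their proof expands the deformed generators in $h=-\log q$, treats the first combination with the $q$-Vandermonde identity, and reaches the others by two inductions on $N$.

\subsection{The limit theorem and the \texorpdfstring{$q$}{q}-derivative}
Let $N\ge2$ and $q=e^{-h}$, and let $D$ be the shift operator, so that $Df(z)=f(qz)D$. Take generating series $\E_i(z)$ and $e_i(z)$ for $1\le i\le N$, put $\mu_i(z)=z^{-1}+h\E_i(z)$, and impose the relations $z^N\mu_1(z)\cdots\mu_N(z)=1$ and $\sum_ie_i(z)=0$. The generators of the deformed and the classical $W$-algebra are defined by
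\begin{align}
(D+\mu_1(z))\cdots(D+\mu_N(z))&=\sum_{s=0}^N\T_s(z)D^{N-s},
&\T_s(z)&=\sum_{m\in\ZZ}\T_s[m]z^{-m-s},\label{eq:T}\\
(\partial+e_1(z))\cdots(\partial+e_N(z))&=\sum_{k=0}^Nw_k(z)\partial^{N-k},
&w_k(z)&=\sum_{m\in\ZZ}w_k[m]z^{-m-k}.\label{eq:w}
\end{align}
Thus $\T_0[m]=\T_N[m]=\delta_{m,0}$ and $w_1=0$. For $1\le r\le N-1$, the combinations of Choi and Suh are
\begin{equation}\label{eq:frakT}
\Tfr_r[m]=\frac1{h^{r+1}}\Bigg(\sum_{j=0}^r(-1)^jq^{-\binom{j+1}2}\binom{N-r+j-1}{j}_{q^{-1}}\T_{r-j}[m]-\delta_{m,0}\Bigg),
\end{equation}
where $\binom{a}{b}_{p}$ is the Gaussian binomial coefficient. Let $\Wcal(\slN)$ be the algebra of Fourier modes of the classical $W$-algebra, and let $\Wcal_h(\slN)$ consist of the elements of the deformed $W$-algebra that have a limit as $h\to0$ (Definition~\ref{def:W}). The following is \cite[Theorems 1.2 and 5.6]{CS26}.

\begin{thm}[Theorem~\ref{thm:main}]
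Each $\Tfr_r[m]$ belongs to $\Wcal_h(\slN)$ and has limit $-w_{r+1}[m]$. The map $\lim_{h\to0}:\Wcal_h(\slN)\to\Wcal(\slN)$ is a well-defined surjective homomorphism of Poisson algebras.
\end{thm}

Our proof uses the $q$-derivative $\nabla=(hz)^{-1}(1-D)$. Define a third family of series by
\begin{equation}\label{eq:U}
(\nabla+\E_1(z))\cdots(\nabla+\E_N(z))=\sum_{k=0}^N\U_k(z)\nabla^{N-k},
\qquad \U_k(z)=\sum_{m\in\ZZ}\U_k[m]z^{-m-k}.
\end{equation}
Since $\nabla$ tends to $\partial$, the series $\U_k$ tends to $w_k$. One division of polynomials will show that
\begin{equation}\label{eq:key}
\Tfr_r[m]=-\big(\U_{r+1}[m]+h\U_{r+2}[m]+\dots+h^{N-r-1}\U_N[m]\big).
\end{equation}
This gives the limit of $\Tfr_r[m]$ for all $N$ and $r$ at once.

The idea of taking the limit of the whole Miura operator comes from \cite{FF96,AKOS96a,AKOS96b}. Lax operators written in powers of the $q$-derivative were studied by Mas and Seco \cite{MS96}, and the formula \eqref{eq:powers} for these powers is standard \cite[Lemma 1.1.10]{DV02}. What we add is the identity \eqref{eq:key}. We also prove that the limit of every element of $\Wcal_h(\slN)$ lies in $\Wcal(\slN)$. In \cite{CS26} this is inferred from the fact that the $\Tfr_r[m]$ are generators; Lemma~\ref{lem:poles} supplies the argument that poles in $h$ cannot cancel. We use the definitions of \cite{CS26} but none of its results.

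\subsection{Organization of the paper}
Section~\ref{sec:Heis} sets up the two Heisenberg algebras and the limit map between them. Section~\ref{sec:W} proves \eqref{eq:key} and the theorem. The Poisson statement uses the fact, due to \cite{FR96}, that the deformed $W$-algebra is closed under the bracket. Appendix~\ref{app} gives a direct proof of it, to keep the paper self-contained.

\section{The deformed Heisenberg algebra and its limit}\label{sec:Heis}

In this section, we describe the algebras in which the limit is taken. They are those of \cite[Section 4]{CS26}; we write $\E_i,e_i,\mu_i$ for the elements denoted there by $\E_{ii},e_{ii},\iota(\mu_{ii})$. Put $\OO=\CC[\![h]\!]$ and $K=\CC(\!(h)\!)$.

\subsection{Infinite sums of Fourier modes}
Let $R$ be $\CC$, $\OO$ or $K$. Consider finitely many families of commuting variables $x_i[m]$, $m\in\ZZ$, where $x_i[m]$ has degree $1$ and \emph{weight} $m$. Let $R\fmodes{x}$ be the algebra of possibly infinite $R$-linear combinations of monomials in which only finitely many weights occur. Let $R\modes{x}$ be the subalgebra of elements of bounded degree. It is spanned by the sums
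\[
\sum_{m_1+\dots+m_k=M}c_{m_1\dots m_k}\,x_{i_1}[m_1]\cdots x_{i_k}[m_k],\qquad c_{m_1\dots m_k}\in R.
\]
An element $F$ over $K$ is \emph{regular} if all its coefficients lie in $\OO$, and then $\overline F$ denotes its reduction modulo $h$.

In any $F\in R\modes{y}$ we may substitute for each $y_j[m]$ an element $f_j[m]\in R\fmodes{x}$ of weight $m$. Indeed, a monomial splits into a given number of factors in finitely many ways, and the weights of the factors determine the modes they came from. So every coefficient of $F(f)$ is a finite sum. For the same reason, the brackets below extend to infinite sums by the Leibniz rule and obey the chain rule. Relations are imposed inside infinite sums as well: the ideal generated by a family $s[m]$ consists of the elements $G(x,s)$ with $G\in R\modes{x,y}$ and $G(x,0)=0$.

Write $\E_i(z)=\sum_m\E_i[m]z^{-m-1}$, and likewise for $e_i$ and $\mu_i$, so that $\mu_i[m]=\delta_{m,0}+h\E_i[m]$. Put $C_{ij}[0]=0$, and for $l\ne0$ and $t=q^l$ put
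\begin{equation}\label{eq:C}
C_{ij}[l]=\frac{1-t}{1-t^N}\cdot
\begin{cases}
(t-1)\,t^{i-j-1}&\text{if }j<i,\\
1-t^{N-1}&\text{if }j=i,\\
(t-1)\,t^{N+i-j-1}&\text{if }j>i.
\end{cases}
\end{equation}

\begin{defn}\label{def:V}\mbox{}
\begin{enumerate}
\item The Poisson algebra $\Vcal(\hfr)$ is the quotient of $\CC\modes{e_1,\dots,e_N}$ by the relation $\sum_ie_i(z)=0$, with
\begin{equation}\label{eq:bracket0}
\{e_i[m],e_j[n]\}=\big(\delta_{ij}-\tfrac1N\big)\,m\,\delta_{m+n,0}.
\end{equation}
\item The Poisson algebra $\widetilde\Vcal_h(\hfr)$ is the quotient of $K\modes{\E_1,\dots,\E_N}$ by the relation $z^N\mu_1(z)\cdots\mu_N(z)=1$, with
\begin{equation}\label{eq:bracketh}
\{\E_i[m],\E_j[n]\}_h=\frac1h\sum_{l\in\ZZ}C_{ij}[l]\,\mu_i[m-l]\,\mu_j[n+l].
\end{equation}
\item The subalgebra $\Vcal_h(\hfr)\subset\widetilde\Vcal_h(\hfr)$ is the image of $\OO\modes{\E_1,\dots,\E_N}$. The map $\lim_{h\to0}:\Vcal_h(\hfr)\to\Vcal(\hfr)$ sends $F(\E)$, for regular $F$, to $\overline F(e)$.
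\end{enumerate}
\end{defn}

The bracket \eqref{eq:bracketh} is a rescaling of the one in \cite{FR96,F96}. It descends to the quotient because $\sum_jC_{ij}[l]=0$, which makes $\mu_1(z)\cdots\mu_N(z)$ central.

\subsection{The limit map}
Fix complex numbers $\lambda_1,\dots,\lambda_N$ with
\begin{equation}\label{eq:lambda}
\lambda_1+\dots+\lambda_N=0,\qquad \lambda_i-\lambda_j\notin\ZZ\quad(i\ne j).
\end{equation}
The second condition will be needed only in Lemma~\ref{lem:poles}. Put $x_i(z)=e_i(z)-\lambda_iz^{-1}$. Then $\Vcal(\hfr)=\CC\modes{x}$, where $x=(x_1,\dots,x_{N-1})$.

\begin{lem}\label{lem:limit}
The algebra $\Vcal_h(\hfr)$ is closed under the bracket, and $\lim_{h\to0}$ is a well-defined Poisson homomorphism. Moreover, there is a substitution $\sigma:\widetilde\Vcal_h(\hfr)\to K\fmodes{x}$ such that, for every $a\in\Vcal_h(\hfr)$, the element $\sigma(a)$ is regular and $\overline{\sigma(a)}=\lim_{h\to0}a$.
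\end{lem}

\begin{proof}
We solve the defining relation for $\E_N$. That is, we set
\[
\sigma(\E_i(z))=e_i(z)\quad(i<N),\qquad 1+hz\,\sigma(\E_N(z))=\prod_{i<N}\big(1+hz\,e_i(z)\big)^{-1},
\]
expanding the inverses as geometric series. The product is $1+hz\,e_N(z)$ modulo $h^2$, so $\sigma(\E_i[m])$ is regular with reduction $e_i[m]$ for every $i\le N$. Hence $\overline{\sigma(F(\E))}=\overline F(e)$ for regular $F$. Since $\sigma$ respects the relation, the limit does not depend on the representative $F$.

By \eqref{eq:C}, we have $h^{-1}C_{ij}[l]\in(\delta_{ij}-\frac1N)l+h\OO$. So \eqref{eq:bracketh} is regular and reduces to \eqref{eq:bracket0}, and the Leibniz rule gives the statements on brackets.
\end{proof}

\section{The deformed \texorpdfstring{$W$}{W}-algebra and its limit}\label{sec:W}

In this section, we prove the theorem. As in \cite[Section 5]{CS26}, both $W$-algebras are taken in their Miura realizations \eqref{eq:T} and \eqref{eq:w}.

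\begin{defn}\label{def:W}
With $y=(y_1,\dots,y_{N-1})$, let
\begin{align*}
\Wcal(\slN)&=\{F(w_2,\dots,w_N)\mid F\in\CC\modes{y}\}\subset\Vcal(\hfr),\\
\widetilde\Wcal_h(\slN)&=\{F(\T_1,\dots,\T_{N-1})\mid F\in K\modes{y}\}\subset\widetilde\Vcal_h(\hfr),
\end{align*}
and let $\Wcal_h(\slN)=\widetilde\Wcal_h(\slN)\cap\Vcal_h(\hfr)$.
\end{defn}

We allow infinite sums here because they occur in the brackets of the generators. Remark~\ref{rem:finite} covers the smaller algebras obtained by restricting $F$.

\subsection{Limits of the generators}

\begin{prop}\label{prop:key}
For $0\le k\le N$ and $m\in\ZZ$, the element $\U_k[m]$ defined by \eqref{eq:U} lies in $\Vcal_h(\hfr)$ and has limit $w_k[m]$. For $1\le r\le N-1$,
\[
\Tfr_r[m]=-\sum_{k=r+1}^Nh^{k-r-1}\,\U_k[m].
\]
\end{prop}

\begin{proof}
The product \eqref{eq:U} is expanded with the rule
\[
\nabla f(z)=f(qz)\nabla+f^\nabla(z),\qquad f^\nabla(z)=\frac{f(z)-f(qz)}{hz}.
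\]
Since $(1-q^n)/h\in n+h\OO$ for $n\in\ZZ$, this rule preserves regularity, and modulo $h$ it is the rule $\partial f=f\partial+f'$ used to expand \eqref{eq:w}. This proves the first statement.

The operator $X=-z^{-1}D$ satisfies $Xf(z)=f(qz)X$, so \eqref{eq:T} remains true with $X$ in place of $D$. Since $X+\mu_i(z)=h(\nabla+\E_i(z))$, we obtain
\begin{equation}\label{eq:operators}
\sum_{s=0}^N\T_s(z)X^{N-s}=\sum_{k=0}^Nh^k\,\U_k(z)(h\nabla)^{N-k}.
\end{equation}
From $Dz^{-1}=q^{-1}z^{-1}D$ we get
\begin{equation}\label{eq:powers}
z^nX^n=(-1)^nq^{-\binom n2}D^n,\qquad z^n(h\nabla)^n=P_n(D),\qquad\text{where }P_n(u)=\prod_{i=0}^{n-1}(1-q^{-i}u).
\end{equation}
Multiply \eqref{eq:operators} on the left by $z^N$, write $u$ for $D$, and take the coefficient of $z^{-m}$. The result is an identity of polynomials in one commuting variable:
\begin{equation}\label{eq:poly}
\sum_{s=0}^N(-1)^{N-s}q^{-\binom{N-s}2}\,\T_s[m]\,u^{N-s}=\sum_{k=0}^Nh^k\,\U_k[m]\,P_{N-k}(u).
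\end{equation}
At $u=0$ it reads
\begin{equation}\label{eq:total}
\delta_{m,0}=\T_N[m]=\sum_{k=0}^Nh^k\,\U_k[m].
\end{equation}

Now put $n=N-r$, divide \eqref{eq:poly} by $P_n(u)$, and take the coefficient of $u^0$ in the expansion at $u=\infty$. On the right, $P_{N-k}/P_n$ is a polynomial with constant term $1$ if $k\le r$, and it vanishes at infinity if $k>r$. On the left, we use the $q$-binomial theorem $\prod_{i=0}^{n-1}(1-p^iv)^{-1}=\sum_{j\ge0}\binom{n+j-1}{j}_pv^j$ with $p=q^{-1}$ and $v=q^{n-1}/u$, which gives
\[
\frac1{P_n(u)}=(-1)^nq^{\binom n2}\sum_{j\ge0}q^{(n-1)j}\binom{n+j-1}{j}_{q^{-1}}u^{-n-j}.
\]
Its $j$-th term pairs with the term $s=r-j$ of \eqref{eq:poly}. As $\binom n2+(n-1)j-\binom{n+j}2=-\binom{j+1}2$, we find
\[
\sum_{j=0}^r(-1)^jq^{-\binom{j+1}2}\binom{n+j-1}{j}_{q^{-1}}\T_{r-j}[m]=\sum_{k=0}^rh^k\,\U_k[m].
\]
Subtracting \eqref{eq:total} and dividing by $h^{r+1}$ proves the formula.
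\end{proof}

\subsection{Limits of arbitrary elements}
Write $\Tfr=(\Tfr_1,\dots,\Tfr_{N-1})$. The next lemma shows that $F(\Tfr)$ can have a limit only if the coefficients of $F$ have no poles. It rests on the nonresonance condition \eqref{eq:lambda}, familiar from the Frobenius method for differential equations.

\begin{lem}\label{lem:poles}
If $F\in K\modes{y}$ and $\sigma(F(\Tfr))$ is regular, then $F$ is regular.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:limit} and Proposition~\ref{prop:key}, the element $\sigma(\Tfr_r[m])$ is regular of weight $m$ and reduces to $-w_{r+1}[m]$. Thus
\[
\sigma(\Tfr_r[m])=c_r\delta_{m,0}+\sum_{i=1}^{N-1}A_{ri}[m]\,x_i[m]+(\text{terms of degree}\ge2),\qquad c_r,\,A_{ri}[m]\in\OO.
\]
We claim that each matrix $A[m]$ is invertible over $\OO$. Otherwise its reduction kills a nonzero vector $(\xi_1,\dots,\xi_{N-1})$. Put $\xi_N=-\sum_{i<N}\xi_i$ and $d_i=\partial+\lambda_iz^{-1}$. Then the derivative of \eqref{eq:w} at $x=0$ in the direction $x_i(z)=\xi_iz^{-m-1}$ vanishes:
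\[
\sum_{i=1}^N\xi_i\,d_1\cdots d_{i-1}\,z^{-m-1}\,d_{i+1}\cdots d_N=0.
\]
Let $j$ be the largest index with $\xi_j\ne0$. Cancel the common right factor $d_{j+1}\cdots d_N$ and apply what remains to $z^{-\lambda_j}$. The terms with $i<j$ end in $d_j$, which kills $z^{-\lambda_j}$. The term with $i=j$ is nonzero by \eqref{eq:lambda}, because $d_i$ sends $z^a$ to $(a+\lambda_i)z^{a-1}$. This contradiction proves the claim.

Let $G$ be obtained from $F$ by the shift $y_r[0]\mapsto y_r[0]+c_r$. It suffices to show that the part $G_d$ of degree $d$ is regular for every $d$. If $G_0,\dots,G_{d-1}$ are regular, then the part of degree $d$ of $\sigma(F(\Tfr))$ is $G_d(Ax)$ plus a regular element. So $G_d(Ax)$ is regular, and by the claim so is $G_d$.
\end{proof}

We can now prove the theorem. The description of the kernel is a small addition to the statement in \cite{CS26}.

\begin{thm}\label{thm:main}
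For $1\le r\le N-1$ and $m\in\ZZ$, we have
\[
\Tfr_r[m]\in\Wcal_h(\slN),\qquad\lim_{h\to0}\Tfr_r[m]=-w_{r+1}[m].
\]
Equivalently, the series $\Tfr_r(z)=\sum_m\Tfr_r[m]z^{-m-r-1}$ has limit $-w_{r+1}(z)$. The algebras $\Wcal_h(\slN)$ and $\Wcal(\slN)$ are closed under their brackets, and
\[
\lim_{h\to0}:\Wcal_h(\slN)\to\Wcal(\slN)
\]
is a well-defined surjective homomorphism of Poisson algebras, with kernel $h\Wcal_h(\slN)$.
\end{thm}

\begin{proof}
The statements on $\Tfr_r[m]$ follow from Proposition~\ref{prop:key}.

The system \eqref{eq:frakT} is triangular and can be solved for the $\T_r[m]$ over $K$. So $\widetilde\Wcal_h(\slN)$ consists of the elements $F(\Tfr)$ with $F\in K\modes{y}$. By Lemmas~\ref{lem:limit} and~\ref{lem:poles}, such an element lies in $\Vcal_h(\hfr)$ only if $F$ is regular. Conversely, if $F$ is regular, then Proposition~\ref{prop:key} gives $F(\Tfr)\in\Vcal_h(\hfr)$ and
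\[
\lim_{h\to0}F(\Tfr)=\overline F(-w_2,\dots,-w_N).
\]
Hence the image of $\Wcal_h(\slN)$ is exactly $\Wcal(\slN)$. If this limit is zero, then Lemma~\ref{lem:poles} applies to $h^{-1}F$, so the kernel is $h\Wcal_h(\slN)$.

Finally, $\widetilde\Wcal_h(\slN)$ is closed under the bracket by Proposition~\ref{prop:closed}, and $\Vcal_h(\hfr)$ is closed by Lemma~\ref{lem:limit}. So their intersection $\Wcal_h(\slN)$ is closed. The limit preserves brackets by Lemma~\ref{lem:limit}, and therefore the image $\Wcal(\slN)$ is closed as well.
\end{proof}

\begin{rem}\label{rem:finite}
In \cite{CS26} the $W$-algebras are described as algebras generated by Fourier modes, which can be read more narrowly than Definition~\ref{def:W}. One may admit only polynomials $F$ in the $y_r[m]$. One may also admit polynomials in the modes of all difference polynomials in the $y_r(z)$ over $K$, and of all differential polynomials over $\CC$. In both cases the change of generators \eqref{eq:frakT} preserves admissibility, and the reductions of the regular admissible $F$ are exactly the admissible $F$ over $\CC$. To see this in the second case, expand $D=e^{-hz\partial}$ in powers of $h$, and conversely lift $\partial$ to $\nabla$. So the same proof shows that the limit is well defined and surjective for these algebras too, and that it preserves brackets computed in the Heisenberg algebras.
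\end{rem}

\begin{ex}
For $N=3$, Proposition~\ref{prop:key} says that
\begin{align*}
h^{-2}\big(\T_1[m]-(1+q^{-1}+q^{-2})\delta_{m,0}\big)&=-\U_2[m]-h\U_3[m],\\
h^{-3}\big(\T_2[m]-q^{-1}\T_1[m]+(q^{-3}-1)\delta_{m,0}\big)&=-\U_3[m].
\end{align*}
Here $\U_3=\E_1\E_2\E_3+\E_1\E_3^\nabla+(\E_2\E_3)^\nabla+(\E_3^\nabla)^\nabla$, which tends to $w_3=e_1e_2e_3+e_1e_3'+(e_2e_3)'+e_3''$.
\end{ex}

\appendix
\section{Poisson brackets of the deformed generators}\label{app}

In this appendix, we derive the bracket formula of \cite{FR96}, in the form given in \cite[Section 3.3]{F96}. The last step writes the bracket as a commutator, one factor at a time. This is modeled on the Poisson--Lie proof of the Kupershmidt--Wilson theorem \cite{FS95}; see \cite{PS98} for Gelfand--Dickey brackets on $q$-difference operators. Put $\delta(u)=\sum_{l\in\ZZ}u^l$.

\begin{prop}\label{prop:closed}
For $1\le i,j\le N$,
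\begin{align*}
\frac1h\{\T_i(z),\T_j(v)\}_h={}&\sum_{l\ne0}\frac{(1-q^{il})(1-q^{(N-j)l})}{1-q^{Nl}}\Big(\frac vz\Big)^l\,\T_i(z)\T_j(v)\\
&+\sum_{k=1}^{\min(i,N-j)}\Big(\delta(q^kv/z)\,\T_{j+k}(z)\T_{i-k}(v)-\delta(q^{i-j-k}v/z)\,\T_{i-k}(z)\T_{j+k}(v)\Big).
\end{align*}
In particular, $\widetilde\Wcal_h(\slN)$ is closed under the bracket.
\end{prop}

\begin{proof}
Put $L_j=D+\mu_j$ and $L=L_1\cdots L_N$, and define
\[
A_j^l(z)=L_1\cdots L_{j-1}\,z^l\mu_j\,L_{j+1}\cdots L_N,\qquad
B_j^l(z)=L_1\cdots L_j\,z^l\,L_{j+1}\cdots L_N.
\]
By \eqref{eq:bracketh}, we have $h^{-1}\{\mu_i(z),\mu_j(v)\}_h=\sum_lC_{ij}[l](v/z)^l\mu_i(z)\mu_j(v)$. The Leibniz rule gives
\[
S:=\frac1h\sum_{i,j}\{\T_i(z),\T_j(v)\}_h\,D_z^{N-i}D_v^{N-j}=\sum_{l\ne0}\sum_{i,j}C_{ij}[l]\,A_i^{-l}(z)A_j^l(v).
\]
With $t=q^l$ we have $(1-t)A_j^l=B_j^l-tB_{j-1}^l$. By \eqref{eq:C}, the following two sums telescope:
\[
\sum_jC_{ij}[l]A_j^l=B_i^l-B_{i-1}^l-\frac{t^{i-1}(1-t)}{1-t^N}\big(B_N^l-B_0^l\big),\qquad
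\sum_it^{i-1}(1-t)A_i^{-l}=B_0^{-l}-t^NB_N^{-l}.
\]
Therefore, with $M_i=L_i(z)L_i(v)$ and $Y_i=\mu_i(z)\big(\delta(qv/z)-\delta(v/z)\big)D_v$,
\begin{equation}\label{eq:S}
S=\sum_{l\ne0}\frac{\big(q^{Nl}L(z)z^{-l}-z^{-l}L(z)\big)\big(L(v)v^l-v^lL(v)\big)}{1-q^{Nl}}
+\sum_{i=1}^NM_1\cdots M_{i-1}\,Y_i\,M_{i+1}\cdots M_N.
\end{equation}

The operators $\Omega_k=\delta(q^kv/z)D_z^{-k}D_v^k$ satisfy
\[
\Omega_kf(z)=f(v)\Omega_k,\qquad \Omega_kf(v)=f(z)\Omega_k,\qquad
D_v\Omega_k=\Omega_{k+1}D_z,\qquad D_z\Omega_k=\Omega_{k-1}D_v.
\]
Hence
\[
[\Omega_k,M_i]=\mu_i(z)(\Omega_k-\Omega_{k+1})D_z+\mu_i(v)(\Omega_k-\Omega_{k-1})D_v.
\]
Summing over $k\ge1$ gives $[\Omega,M_i]=Y_i$, where $\Omega=\sum_{k\ge1}\Omega_k$ is a formal series in $D_z^{-1}D_v$. So the last sum in \eqref{eq:S} equals $[\Omega,L(z)L(v)]$, and the coefficient of $D_z^{N-i}D_v^{N-j}$ in \eqref{eq:S} is the stated formula.

Since $\T_0[m]=\T_N[m]=\delta_{m,0}$, the formula expresses $\{\T_i[m],\T_j[n]\}_h$ as $Q(\T_1,\dots,\T_{N-1})$, where $Q\in K\modes{y}$ has weight $m+n$ and degree at most $2$. The last assertion follows by the chain rule.
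\end{proof}

\end{document}
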